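\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A square-zero proof of the forcing bound for the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\textbf{Abstract}
A set of edges forces a perfect matching if it lies in that perfect matching
and in no other. Diwan [Discrete Math. 342 (2019)] proved that, for $n \ge 2$,
at least $2^{n-2}$ edges are needed to force a perfect matching of the
$n$-dimensional hypercube. We give a shorter proof, without induction. Weight
the $n$ coordinate directions by non-zero elements that add up to zero in a
field of characteristic two. The adjacency matrix then has square zero, and the
bound follows.

\section{Introduction}

A \emph{forcing set} of a perfect matching $M$ is a subset of $M$ that lies in
no other perfect matching. The \emph{forcing number} of $M$ is the least size
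of such a set.

These notions go back to work in chemical graph theory~\cite{HKZ}. For the
hypercube $Q_n$ with $n \ge 2$, the lower bound $2^{n-2}$ on the forcing number
was conjectured by Pachter and Kim~\cite{PK}. Riddle~\cite{R} settled the even
dimensions, and Diwan~\cite{D} settled all of them by finding edge weights for
which the bipartite adjacency matrix has small rank. He builds, by induction, a
matrix over $Z_3$ such that both it and its inverse have the pattern of
$Q_{n-1}$, and then combines the two in a block matrix. Later extensions to
Cartesian products~\cite{SZ,TZ} also use a matrix and its inverse as blocks.

This note keeps Diwan's idea of bounding a rank, but replaces his construction
by a one-line identity. No recursion, block decomposition or inverse is needed,
and not even the bipartition. Like Diwan, we prove that an induced subgraph of
$Q_n$ with exactly one perfect matching has order at most $2^{n-1}$. Removing
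the $2|S|$ vertices covered by a forcing set $S$ leaves such a subgraph, so
$2^n-2|S| \le 2^{n-1}$, that is, $|S| \ge 2^{n-2}$.

The closest precedent is the case of even $n$, where Diwan notes that the
unweighted matrix over $Z_2$ suffices. That this matrix has square zero is
known from coding theory~\cite[Proposition 3.2]{DLT}. Matrices of the cube with
a scalar square also occur in zero forcing~\cite{AIM} and in Huang's proof of
the sensitivity conjecture~\cite{H}, of which Mathews~\cite{M} gave a weighted
version. What we add is that, in characteristic two, one weight per direction
makes the square vanish whatever the parity of $n$.

\section{Hypercube}

All matrices are over the four-element field $F=\{0,1,\omega,\omega+1\}$, in
which $1+1=0$. We begin with a rank inequality for an arbitrary simple graph
$G$. It is due to Diwan~\cite{D} for bipartite graphs, and Tian and
Zhang~\cite{TZ} use it for general graphs over $Z_2$. We include the standard
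argument.

Give each edge of $G$ a non-zero weight in $F$. Let $A$ be the symmetric matrix
in which $A_{uv}$ is the weight of $uv$ if $uv$ is an edge, and $0$ otherwise.
Suppose that an induced subgraph $H$, with $|H|$ vertices, has exactly one
perfect matching. Its principal submatrix $A_H$ satisfies
\[
\det A_H=\sum_{\sigma}\ \prod_{v\in V(H)}A_{v,\sigma(v)},
\]
where $\sigma$ runs over the permutations of $V(H)$. By symmetry, $\sigma$ and
$\sigma^{-1}$ give equal terms, which cancel when $\sigma\ne\sigma^{-1}$. When
$\sigma=\sigma^{-1}$, the term is non-zero precisely if the pairs
$\{v,\sigma(v)\}$ form a perfect matching of $H$. So one non-zero term remains,
$A_H$ is nonsingular, and
\begin{equation}
\label{rank}
|H|\le \operatorname{rank} A.
\end{equation}

We view $Q_n$ as the graph on $Z_2^n$ in which each vertex $v$ is joined to
$v+e_1,\ldots,v+e_n$, where the $e_i$ are the unit vectors.

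\begin{lem}
\label{square}
For $n\ge2$, the edges of $Q_n$ can be given non-zero weights in $F$ so that
$A^2=0$.
\end{lem}

\noindent\textbf{Proof: }
Take non-zero $a_1,\ldots,a_n\in F$ with sum zero. For instance, let
$a_1=\omega$, let $a_i=1$ for $1<i<n$, and let $a_n$ be the sum of these, which
is $\omega$ or $\omega+1$. Give every edge $\{v,v+e_i\}$ the weight $a_i$. Then
$A=\sum_i a_iP_i$, where $P_i$ is the permutation matrix of $v\mapsto v+e_i$.
The $P_i$ commute and satisfy $P_i^2=I$. Since cross terms cancel in
characteristic two,
\[
A^2=\sum_i a_i^2P_i^2=\Bigl(\sum_i a_i\Bigr)^2 I=0. \tag*{$\Box$}
\]

\begin{thm}[Diwan]
\label{main}
Let $n\ge2$. If an induced subgraph $H$ of $Q_n$ has exactly one perfect
matching, then $|H|\le 2^{n-1}$.
\end{thm}

\noindent\textbf{Proof: }
The image of the matrix $A$ in Lemma~\ref{square} lies in its kernel, and the
dimensions of these two spaces add up to $2^n$. By~(\ref{rank}),
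$|H|\le\operatorname{rank}A\le2^{n-1}$.
\hfill$\Box$

\bigskip

We close with two remarks, neither of which is needed above. First, the proof
is unchanged if the unit vectors are replaced by any $d\ge2$ distinct non-zero
vectors of $Z_2^n$, with $d$ weights. Thus Theorem~\ref{main} and the forcing
bound $2^{n-2}$ hold for every Cayley graph of $Z_2^n$ of degree at least two,
bipartite or not. One example is the product of the $m$-dimensional folded
hypercube with $K_2$. Its sharp lower bound $2^{m-1}$ was obtained by
Mohammadian for odd $m$ (see~\cite{TZ}), and separately by Tian and
Zhang~\cite{TZ} for even $m$.

Second, for $Q_n$ the determinant and the rank can be traded for the pigeonhole
principle. Let $M$ be the unique perfect matching of $H$, and let $L$ be the
set of vectors in $F^{V(Q_n)}$ that vanish outside $H$. If $x\in L$ and $Ax=0$,
then $x=0$. Indeed, if $x_v\ne0$ and $vv'\in M$, then $(Ax)_{v'}=0$ gives a
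neighbor $u\ne v$ of $v'$ with $x_u\ne0$. The step from $v$ to $u$ stays in $H$
and on one side of the bipartition, so repeating it yields an $M$-alternating
cycle, contrary to uniqueness. Now if $|H|>2^{n-1}$, two of the $4^{|H|}$
vectors in $L$ have images under $A$ that agree outside $H$. Their difference
is a non-zero $x\in L$ with $Ax\in L$. But $A(Ax)=0$ forces first $Ax=0$ and
then $x=0$, a contradiction. This version still uses arithmetic in $F$, so we
do not claim it as the purely combinatorial proof that Diwan asked for.

\begin{thebibliography}{99}

\bibitem{AIM}
AIM Minimum Rank -- Special Graphs Work Group, Zero forcing sets and the
minimum rank of graphs, Linear Algebra Appl. 428 (2008) 1628--1648.

\bibitem{DLT}
N. Delfosse, Z. Li and S. Thomass\'e, A note on the minimum distance of quantum
LDPC codes, arXiv:1404.6441 (2014).

\bibitem{D}
A. A. Diwan, The minimum forcing number of perfect matchings in the hypercube,
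Discrete Math. 342 (2019); arXiv:1712.03535.

\bibitem{HKZ}
F. Harary, D. J. Klein and T. P. \v{Z}ivkovi\'c, Graphical properties of
polyhexes: perfect matching vector and forcing, J. Math. Chem. 6 (1991)
295--306.

\bibitem{H}
H. Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity
Conjecture, Ann. of Math. 190 (2019) 949--955.

\bibitem{M}
D. V. Mathews, The sensitivity conjecture, induced subgraphs of cubes, and
Clifford algebras, J. Eur. Math. Soc. 24 (2022) 4201--4205.

\bibitem{PK}
L. Pachter and P. Kim, Forcing matchings on square grids, Discrete Math. 190
(1998) 287--294.

\bibitem{R}
M. E. Riddle, The minimum forcing number for the torus and hypercube, Discrete
Math. 245 (2002) 283--292.

\bibitem{SZ}
Q. Shi and H. Zhang, Minimum forcing numbers of perfect matchings of circular
and prismatic graphs, arXiv:2502.10981 (2025).

\bibitem{TZ}
J. Tian and H. Zhang, The minimum forcing number of graphs and involutory
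weighted adjacency matrices, arXiv:2611.11813 (2026).

\end{thebibliography}

\end{document}
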